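\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{mainagain}{Theorem \ref{thm:main}}
\newtheorem*{optagain}{Theorem \ref{thm:opt}}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\RR}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}

\title{Incentive Compatible Active Learning by Bisection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the problem of learning a strategic subject's beliefs from adaptively chosen pairwise comparisons. Echenique and Prasad proved that, with $n$ states of the world, $O(n^{3/2}\log n\max(\log\frac n\varepsilon,\log\frac1\tau))$ questions suffice, with high probability, to learn the belief to within $\varepsilon$ while holding the gain from manipulation to at most $\tau$. Their proof relies on the theory of disagreement based active learning.

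We prove their theorem from one algebraic identity and one induction, by combining binary search with the quadratic scoring rule. The same argument gives a stronger conclusion: the algorithm is deterministic, manipulation gains nothing, and $n\lceil\log_2\frac n\varepsilon\rceil$ questions are enough. A variant attains the optimal order $n\log\frac1\varepsilon$.
\end{abstract}

\section{Introduction}

We give a short proof that beliefs can be learned quickly from a subject who answers strategically. An experimenter, Ann, wants to know the probabilities that a subject, Ben, attaches to $n$ states of the world. She shows him two bets at a time, choosing each pair in light of his earlier answers, and at the end she awards him the bet he picked last. Ben knows the rules, and he will misstate an early preference if that leads to a better final pair.

Suppose, for instance, that Ann wants Ben's probability of rain. She could have him choose between a dollar if it rains and a sure amount, and run a binary search on the amount. But each refusal of the sure amount raises the next offer. Even if Ben is certain that it will stay dry, he does best by refusing every offer but the last.

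Echenique and Prasad \cite{EP20} formalized this problem. They observed that a state-by-state binary search is manipulable in this way, and turned to an algorithm that cuts the set of remaining beliefs with random hyperplanes and builds its bets from the spherical scoring rule. Their analysis uses a VC dimension bound \cite{BE18}, a bound on the disagreement coefficient of linear separators \cite{Han07}, and the convergence theorem for disagreement based learning (see \cite{Das11}). It also needs a geometric construction of each pair of bets, and an estimate that converts learning error into a bound on the gain from lying. We know of no simpler proof in the subsequent literature.

Our observation is that Ann can keep the binary search if she changes the bets. She should offer the quadratic scores of the two points to which her estimate might move next. Ben then wants the estimate to be close to his belief. Whatever he says, the estimate lies on a grid that is fixed in advance, and honest answers take it to a nearest point of that grid. This one fact gives both accuracy and incentive compatibility.

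The ingredients are not new. The quadratic rule is due to Brier \cite{Bri50}, and the fact that it ranks reports by their distance from the truth is called \emph{effectiveness} by Friedman \cite{Fri83}. The idea of offering the scores of two candidate types comes from \cite{EP20}, where it also yields an exactly truthful, but exponentially long, search for the nearest point of a cover. The link between truthful multiple-choice questions and Voronoi diagrams (more generally, power diagrams) was established by Lambert and Shoham \cite{LS09}. A truthful binary search for a one-dimensional type appears in the bisection auction \cite{GHMV07}, and interval halving has been used to elicit beliefs in the laboratory \cite{JZ}. For bisection and coordinate-wise methods that learn a linear function from a non-strategic respondent, see \cite{CHK17,WLX26}. What we add is that bisection and the quadratic rule fit together exactly, so that neither learning theory nor a perturbation estimate is needed.

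\subsubsection*{Summary of results}

The main theorem of \cite{EP20} is the following. Throughout, $n\ge2$ and $0<\varepsilon<1$. The formal definitions are in Section~\ref{sec:model}.

\begin{theorem}[Echenique and Prasad]\label{thm:EP}
Some algorithm has the following two properties, with high probability, after
\[
O\left(n^{3/2}\log n\,\max\left(\log\frac n\varepsilon,\log\frac1\tau\right)\right)
\]
rounds. Its output is within total variation distance $\varepsilon$ of the belief of a truthful expected utility agent, and no manipulation raises the agent's payoff by more than $\tau$.
\end{theorem}

They also argue that their algorithm learns the belief of an agent who plays a best response, truthful or not. We obtain both conclusions, in stronger form, by replacing their algorithm with a simpler one. (We do not reanalyze their algorithm.)

\begin{theorem}\label{thm:main}
There is a deterministic algorithm, with all rewards in $[0,1]$, such that for every belief and every number of rounds $T\ge1$:
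\begin{enumerate}
\item[(i)] no strategy yields a higher payoff than answering truthfully;
\item[(ii)] if $T\ge n\lceil\log_2\frac n\varepsilon\rceil$, then under truthful answers, and under any other best response, the output is within total variation distance $\varepsilon$ of the belief.
\end{enumerate}
\end{theorem}

Since $n\lceil\log_2\frac n\varepsilon\rceil\le 2n\log_2\frac n\varepsilon$, Theorem~\ref{thm:main} implies Theorem~\ref{thm:EP}, for every $\tau$ and with failure probability zero. The guarantee is exact, so it is unaffected by scaling up the stakes.

Section~\ref{sec:example} illustrates the idea, and Section~\ref{sec:bisection} contains the entire proof. Section~\ref{sec:opt}, which is not needed for the theorems above, determines the optimal number of questions.

\begin{theorem}[informal]\label{thm:opt}
Learning a belief with exact incentive compatibility takes $\Theta(n\log\frac1\varepsilon)$ questions, the same order as learning it from an agent who never lies.
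\end{theorem}

\section{Example: Two questions about rain}\label{sec:example}

Let $a$ be Ben's probability of rain. For $b\in[0,1]$, let \emph{ticket $b$} pay $1-(1-b)^2$ if it rains and $1-b^2$ otherwise. Its expected value to Ben is $1-a(1-a)-(b-a)^2$, so of two tickets he prefers the one whose label is closer to $a$.

Ann first offers tickets $1/4$ and $3/4$. If Ben takes the former she offers $1/8$ and $3/8$, and otherwise she offers $5/8$ and $7/8$. Say that $a=0.3$. Answering honestly, Ben takes $1/4$ and then $3/8$. By lying he could finish with $1/8$, $5/8$ or $7/8$, all of which are farther from $0.3$. The same happens for any $a$: the final labels are the midpoints of the four quarters of $[0,1]$, and honesty leads to the midpoint of a quarter that contains $a$.

With more states, the expected quadratic score is a sum with one term per state. So this reasoning can be applied to each state separately.

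\section{Belief Elicitation}

\subsection{The model}\label{sec:model}

We use the model of \cite{EP20}. The agent has a belief $\alpha$ in the simplex $\Delta_n$ of probability vectors on $n$ states, and his payoff from a reward vector $x\in\RR^n$ is $\alpha\cdot x$. In each round the analyst presents two reward vectors and the agent picks one. After $T$ rounds the analyst outputs a hypothesis $\beta\in\Delta_n$, and the agent receives the vector he picked in round $T$.

A \emph{strategy} is any rule, possibly randomized, for answering each question given the history. In \cite{EP20} the answers must be consistent with some belief; our proofs hold with or without this restriction. The agent is \emph{truthful} if he always picks a vector that he weakly prefers, with ties broken in any way. A \emph{best response} is a strategy that maximizes his expected payoff.

We write $e_1,\dots,e_n$ for the standard basis, $\|\cdot\|$ and $\|\cdot\|_1$ for the $L^2$ and $L^1$ norms, and $\|\alpha-\beta\|_{TV}=\frac12\|\alpha-\beta\|_1$.

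\begin{definition}
An algorithm \emph{$(\varepsilon,\delta)$-learns} if, against a truthful agent with any belief $\alpha$, its output satisfies $\|\alpha-\beta\|_{TV}\le\varepsilon$ with probability at least $1-\delta$.
\end{definition}

\begin{definition}
An algorithm is \emph{$(\tau,\nu)$-incentive compatible from round $T_0$} if the following holds for every $T\ge T_0$, every belief and every strategy. With probability at least $1-\nu$, the payoff from a $T$-round run under that strategy exceeds the payoff from an independent truthful $T$-round run by at most $\tau$.
\end{definition}

The \emph{IC learning complexity} of an algorithm is the larger of $T_0$ and the number of questions it needs to $(\varepsilon,\delta)$-learn. This is the quantity bounded in Theorem~\ref{thm:EP}, where the dependence on $\delta$ and $\nu$ is suppressed. We will have $\delta=\tau=\nu=0$.

\subsection{A mechanism based on bisection}\label{sec:bisection}

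For $b\in\RR^n$, not necessarily a probability vector, define the reward vector $s(b)$ by
\begin{equation}\label{eq:score}
s(b)_j=1-\frac1n\|b-e_j\|^2,\qquad j=1,\dots,n.
\end{equation}
For $\alpha\in\Delta_n$ we have $\sum_j\alpha_j\|b-e_j\|^2=\|b\|^2-2\alpha\cdot b+1=\|b-\alpha\|^2+1-\|\alpha\|^2$. Hence
\begin{equation}\label{eq:payoff}
\alpha\cdot s(b)=c_\alpha-\frac1n\sum_{i=1}^n(b_i-\alpha_i)^2,
\end{equation}
where $c_\alpha$ does not depend on $b$. Our algorithm, which we call $\B$, is the following.

\begin{enumerate}
\item Start at $b=(\frac12,\dots,\frac12)$.
\item For $T$ rounds, visit the states in the cyclic order $1,\dots,n,1,\dots,n,\dots$. On the $k$th visit to state $i$:
\begin{enumerate}
\item Put $h=2^{-k-1}$, and offer the pair $s(b+he_i)$, $s(b-he_i)$.
\item Move $b$ to the point whose score the agent picked.
\end{enumerate}
\item Output $\beta=b/\|b\|_1$. The agent receives $s(b)$, his last pick.
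\end{enumerate}

The step sizes in any one coordinate add up to less than $\frac12$. So all the points $b\pm he_i$ lie in $(0,1)^n$, all rewards lie in $[0,1]$, and $\beta\in\Delta_n$.

\begin{mainagain}
Run $\B$ for $T\ge1$ rounds with an agent of belief $\alpha$. Then (i) no sequence of answers yields a higher payoff than truthful answers; and (ii) if $T\ge n\lceil\log_2\frac n\varepsilon\rceil$, every best response gives $\|\alpha-\beta\|_{TV}\le\varepsilon$ with probability one.
\end{mainagain}

\begin{proof}
We claim that after $k$ visits to state $i$,
\begin{enumerate}
\item[(a)] whatever the answers, $b_i$ is an odd multiple of $2^{-k-1}$;
\item[(b)] if the answers are truthful, $|b_i-\alpha_i|\le2^{-k-1}$.
\end{enumerate}
Both hold for $k=0$. The $k$th visit adds $\pm h$ to a multiple of $2h$, where $h=2^{-k-1}$, and this gives (a). By \eqref{eq:payoff}, a truthful agent picks a sign that leaves $b_i$ nearest to $\alpha_i$. So an error $d\in[0,2h]$ becomes $|d-h|\le h$, and this gives (b).

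Now let $b$ be the final point under truthful answers, and $b'$ the final point under any answers. Each state $i$ is visited the same number $k\ge\lfloor T/n\rfloor$ of times in the two runs. By (a), either $b_i'=b_i$ or $|b_i'-b_i|\ge2^{-k}$. In the second case (b) gives $|b_i'-\alpha_i|\ge2^{-k-1}\ge|b_i-\alpha_i|$. Thus
\begin{equation}\label{eq:nearest}
|b_i'-\alpha_i|\ge|b_i-\alpha_i|\qquad\text{for every }i.
\end{equation}
By \eqref{eq:payoff}, this proves (i).

A best response must therefore earn the truthful payoff with probability one, which by \eqref{eq:payoff} forces equality in \eqref{eq:nearest} for every $i$. By (b), its final point satisfies $\|b'-\alpha\|_1\le n2^{-\lfloor T/n\rfloor-1}\le\varepsilon$. Normalizing moves this point by
\[
\|\beta-b'\|_1=\bigl|1-\|b'\|_1\bigr|=\bigl|\|\alpha\|_1-\|b'\|_1\bigr|\le\|\alpha-b'\|_1 .
\]
The triangle inequality now gives $\|\alpha-\beta\|_{TV}\le\|\alpha-b'\|_1\le\varepsilon$, which is (ii).
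\end{proof}

So $\B$ is $(0,0)$-incentive compatible from round $1$, and it $(\varepsilon,0)$-learns with $n\lceil\log_2\frac n\varepsilon\rceil$ questions. This completes the proof of Theorem~\ref{thm:EP}.

\subsection{The optimal number of questions}\label{sec:opt}

Algorithm $\B$ spends about $n\log_2n$ questions locating each $\alpha_i$ to within $1/n$. Because the $\alpha_i$ sum to one, a sequential search can do this with $2n$ questions. Let $\B^*$ be the following algorithm, for $T\ge2n$.

\begin{enumerate}
\item Start at $b=(\frac1{2n},\dots,\frac1{2n})$ and $i=1$.
\item In each of the first $2n$ rounds, offer the pair $s(b+\frac1ne_i)$, $s(b)$. If the agent picks the former (he \emph{accepts}), move $b$ to $b+\frac1ne_i$. Otherwise (he \emph{rejects}), advance $i$ to the next state in cyclic order.
\item For the remaining $T-2n$ rounds, follow step 2 of $\B$ with $h=2^{-k-1}/n$. Finish with step 3 of $\B$.
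\end{enumerate}

Every point $p$ whose score is offered has positive coordinates and $\|p\|_1\le\frac12+2+\frac12=3$, so $\|p-e_j\|^2\le10$. For $\B^*$ we therefore replace the factor $\frac1n$ in \eqref{eq:score} and \eqref{eq:payoff} by $\frac1{10}$, which keeps all rewards in $[0,1]$.

\begin{optagain}
Algorithm $\B^*$ satisfies conclusion (i) of Theorem~\ref{thm:main} for all $T\ge2n$, and conclusion (ii) for all $T\ge n(\lceil\log_2\frac1\varepsilon\rceil+1)$. Conversely, if an algorithm $(\varepsilon,\delta)$-learns with at most $q$ questions, where $\delta<1$, then
\[
q\ge(n-1)\log_2\frac1{4\varepsilon}+\log_2(1-\delta).
\]
\end{optagain}

\begin{proof}
During the first $2n$ rounds $b_i=(m_i+\frac12)/n$, where $m_i$ counts the acceptances so far at state $i$. So $b_i$ is an odd multiple of $\frac1{2n}$ whatever the answers. By \eqref{eq:payoff}, a truthful agent accepts only if $n\alpha_i\ge m_i+1$, and rejects only if $n\alpha_i\le m_i+1$. Hence $m_i\le n\alpha_i$ throughout, and he accepts at most $\sum_in\alpha_i=n$ times. He therefore rejects at least $n$ times, and so at least once at every state. As $m_i$ never decreases, after round $2n$ we have $m_i\le n\alpha_i\le m_i+1$, that is, $|b_i-\alpha_i|\le\frac1{2n}$.

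This is the case $k=0$ of claims (a) and (b) with $2^{-k-1}/n$ in place of $2^{-k-1}$, where $k$ counts visits after round $2n$. The proof of Theorem~\ref{thm:main} now applies with this substitution. It gives (i), and it bounds the error under any best response by $2^{-\lfloor(T-2n)/n\rfloor-1}=2^{1-\lfloor T/n\rfloor}$. This is at most $\varepsilon$ for the stated $T$.

For the converse, identify a belief with its first $n-1$ coordinates, so that $\Delta_n$ has volume $1/(n-1)!$, and draw $\alpha$ uniformly. Once its random choices are fixed, the algorithm has at most $2^q$ possible outputs. The beliefs within total variation distance $\varepsilon$ of a given output lie in an $L^1$ ball of radius $2\varepsilon$ in $\RR^{n-1}$, which has volume $(4\varepsilon)^{n-1}/(n-1)!$. Averaging over the random choices gives $1-\delta\le2^q(4\varepsilon)^{n-1}$.
\end{proof}

For $\varepsilon\le\frac1{16}$ and $\delta\le\frac12$, the two bounds agree up to an absolute constant factor.

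\section{Concluding remarks}

We have shown that binary search learns beliefs in an incentive compatible way once its questions are posed as choices between quadratic scores. Since truthful answers to $\B$ are optimal for every $T$ at once, they remain optimal under the usual laboratory practice of paying for a round drawn at random, independently of the answers. As in \cite{EP20}, we assume that the agent is risk neutral and makes no mistakes. The second assumption matters in practice, because the two bets on offer become very similar in late rounds.

Echenique and Prasad raise the possibility of an IC learning complexity that is logarithmic in the size of an $\varepsilon$-cover of the type space. The volume computation above shows that an $\varepsilon$-cover of $\Delta_n$ has at least $(4\varepsilon)^{-(n-1)}$ points, so $\B^*$ achieves this for the expected utility model when $\varepsilon\le\frac1{16}$. Our argument uses the separability of \eqref{eq:payoff} across states, and it does not settle their question for general type spaces.

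\begin{thebibliography}{GHMV07}

\bibitem[BE18]{BE18}
P.~Basu and F.~Echenique.
Learnability and models of decision making under uncertainty.
In \emph{ACM Conference on Economics and Computation}, 2018.

\bibitem[Bri50]{Bri50}
G.~W. Brier.
Verification of forecasts expressed in terms of probability.
\emph{Monthly Weather Review}, 78(1):1--3, 1950.

\bibitem[CHK17]{CHK17}
L.~Chen, H.~Hassani, and A.~Karbasi.
Near-optimal active learning of halfspaces via query synthesis in the noisy setting.
In \emph{AAAI Conference on Artificial Intelligence}, 2017. arXiv:1603.03515.

\bibitem[Das11]{Das11}
S.~Dasgupta.
Two faces of active learning.
\emph{Theoretical Computer Science}, 412(19):1767--1781, 2011.

\bibitem[EP20]{EP20}
F.~Echenique and S.~Prasad.
Incentive compatible active learning.
In \emph{Innovations in Theoretical Computer Science}, LIPIcs 151, pages 67:1--67:20, 2020. arXiv:1911.05171.

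\bibitem[Fri83]{Fri83}
D.~Friedman.
Effective scoring rules for probabilistic forecasts.
\emph{Management Science}, 29(4):447--454, 1983.

\bibitem[GHMV07]{GHMV07}
E.~Grigorieva, P.~J.-J. Herings, R.~M\"uller, and D.~Vermeulen.
The private value single item bisection auction.
\emph{Economic Theory}, 30:107--118, 2007.

\bibitem[Han07]{Han07}
S.~Hanneke.
A bound on the label complexity of agnostic active learning.
In \emph{International Conference on Machine Learning}, 2007.

\bibitem[JZ]{JZ}
X.~Jiang and J.~Zhou.
Working paper on a dynamic binary method for belief elicitation.

\bibitem[LS09]{LS09}
N.~Lambert and Y.~Shoham.
Eliciting truthful answers to multiple-choice questions.
In \emph{ACM Conference on Electronic Commerce}, 2009.

\bibitem[WLX26]{WLX26}
J.~Wei, J.~Liu, and H.~Xu.
Coordinate-wise polyhedral method for eliciting multivariate linear utility and univariate nonlinear utility functions.
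arXiv:2606.13418, 2026.

\end{thebibliography}

\end{document}
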